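\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\uDM}{\underline{\mathbf{DM}}_h}
\newcommand{\MM}{\mathbf{MM}}
\newcommand{\Sab}{\mathbf{Sab}}
\newcommand{\Lat}{\mathbf{Lat}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\ul}{\underline}
\newcommand{\cons}{\mathrm{cons}}
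\newcommand{\red}{\mathrm{red}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}
\setlist[enumerate]{label={\upshape(\roman*)}}

\title{Constructible Deligne $1$-motives and the motivic heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be any noetherian finite-dimensional scheme. We describe the heart $\MM_1(S)$ of Pepin Lehalleur's $t$-structure on relative $1$-motives with rational coefficients. Its compact objects form the category of two-term complexes $[L\to G]$ of $h$-sheaves in which $L$ and $G$ are, along a stratification, a lattice and a semi-abelian scheme, and satisfy a form of Hensel's lemma. Morphisms are morphisms of complexes, and motivic extension groups are extension groups of $h$-sheaves. We deduce that classical Deligne $1$-motives embed fully faithfully into motives over every open subscheme of $S$ if and only if $S\otimes\BQ$ is reduced. Full faithfulness was known for $S$ regular.
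\end{abstract}

\tableofcontents

\section*{Introduction}

Let $S$ be a noetherian finite-dimensional scheme and $\DA(S)$ the category of \'etale motives over $S$ with rational coefficients. The motives of smooth $S$-schemes of relative dimension at most $1$ generate a localising subcategory $\DA_1(S)$, whose compact objects form $\DA_{1,c}(S)$. Over a field $k$ this category is explicit. By a theorem of Voevodsky and Orgogozo \cite{Org}, refined in \cite{BVK}, $\DA_{1,c}(k)$ is the bounded derived category of the category $\CM_1(k)$ of Deligne $1$-motives $[L\to G]$ up to isogeny.

Over a base, Pepin Lehalleur \cite{PL1} constructed a motivic $t$-structure $t_{\MM,1}$ on $\DA_1(S)$, with heart $\MM_1(S)$. The following is known about the relation between this heart and the category $\CM_1(S)$ of Deligne $1$-motives over $S$ with rational coefficients.

\begin{theo}[Pepin Lehalleur \cite{PL1,PL2}, Vaish \cite{Vai}, Haas \cite{Haa}]\label{known}
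Assume that $S$ is excellent.
\begin{enumerate}
\item The $t$-structure is non-degenerate, and $\Si$ maps $\CM_1(S)$ to $\MM_1(S)$. This functor is fully faithful when $S$ is regular.
\item If $S$ admits resolution of singularities by alterations, the $t$-structure restricts to $\DA_{1,c}(S)$. A compact object then lies in the heart exactly when it is a Deligne $1$-motive on each stratum of some stratification.
\item If $S$ is a regular $\BQ$-scheme or a Dedekind scheme, the dualisable objects of the heart are the Deligne $1$-motives.
\end{enumerate}
\end{theo}

Ruimy \cite{Rui} has obtained integral refinements over $\BQ$-schemes and Dedekind schemes. These results do not say how the Deligne $1$-motives on different strata are glued, or what the morphisms between the resulting objects are. We answer both questions, with no further hypothesis on $S$.

The answer is that Deligne's definition remains correct once $L$ and $G$ are allowed to be constructible. We work with sheaves of $\BQ$-vector spaces for the $h$-topology. Such a sheaf $F$ has a stalk $F(V)$ at every valuation ring $V$ over $S$ with algebraically closed fraction field. We call $F$ a \emph{constructible semi-abelian sheaf} if
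\begin{itemize}
\item on each stratum of some stratification, $F$ is the sheaf of a semi-abelian scheme, and
\item if $\fp\subset V$ is the first prime at which $\Spec V$ leaves the stratum of its generic point, then $F(V)\to F(V/\fp)$ is surjective, and its kernel is the group of points of the generic fibre which reduce to the identity modulo $\fp$.
\end{itemize}
\emph{Constructible lattices} are defined in the same way; see Definition~\ref{def:cons} for the precise formulation. A \emph{constructible Deligne $1$-motive} is a morphism of sheaves $[L\to G]$ from a constructible lattice to a constructible semi-abelian sheaf. With morphisms of complexes, these form a category $\CM_1^{\cons}(S)$. Its definition involves no $\BA^1$-localisation, stabilisation or derived category.

\begin{theo}[\ref{thm:embedding}, \ref{lem:t}, \ref{thm:heart}]\label{A}
Let $S$ be a noetherian finite-dimensional scheme.
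\begin{enumerate}
\item The functor $\Si$ extends to an equivalence
\[
\Si:\CM_1^{\cons}(S)\xrightarrow{\ \sim\ }\MM_{1,c}(S):=\MM_1(S)\cap\DA_{1,c}(S).
\]
In particular $\CM_1^{\cons}(S)$ is abelian. The whole heart $\MM_1(S)$ is its $\Ind$-completion.
\item The inverse equivalence is the restriction of a fully faithful triangulated functor from $\DA_1(S)$ to the derived category $D_h(S)$ of $h$-sheaves. Hence, for $\BM,\BM'\in\CM_1^{\cons}(S)$ and all $n\in\BZ$,
\[
\Hom_{\DA(S)}(\Si\BM,\Si\BM'[n])\simeq\Hom_{D_h(S)}(\BM,\BM'[n]).
\]
\end{enumerate}
\end{theo}

For example, let $S$ be a trait with uniformiser $\pi$. Many $h$-sheaves restrict to $\Gm\otimes\BQ$ on the generic point and to $0$ on the closed point. The Hensel condition selects the one with stalk $(1+\sqrt{\pi V})\otimes\BQ$ whenever $\pi$ is a non-zero non-unit of $V$. This sheaf corresponds to the extension by zero of the motive $\BQ(1)[1]$.

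Theorem~\ref{A} lets us replace regularity in Theorem~\ref{known}(i) by the optimal hypothesis.

\begin{theo}[\ref{thm:ff}]\label{B}
The functor $\Si:\CM_1(U)\to\MM_1(U)$ is fully faithful for all open subschemes $U\subset S$ if and only if $S\otimes\BQ$ is reduced.
\end{theo}

Thus full faithfulness holds over all reduced schemes and over all schemes of characteristic $p$. We prove it also for complexes $[L\to G]$ in which the toric rank of $G$ jumps.

The Hensel condition only concerns abstract groups of points. It nevertheless forces the gluing between strata to be algebraic.

\begin{theo}[\ref{thm:equations}]\label{C}
Locally for the $h$-topology, every constructible semi-abelian sheaf is the kernel of a finite matrix of homomorphisms between semi-abelian schemes over closed subschemes.
\end{theo}

We use rational coefficients throughout, and we do not characterise the essential image of $\CM_1(S)$ over a general base.

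Three ideas come from earlier work. Resolving a group sheaf by free sheaves on its powers, in order to study its motive, is the method of \cite{AHPL,PL1}. The reduction to a regular semistable curve is used in \cite{PL2} to control degenerations. The proof of Lemma~\ref{lem:MV} adapts the proof of the localisation theorem of Morel and Voevodsky \cite[\S3.2]{MV}.

\subsection*{Structure of this paper}
Section~\ref{sec:h} attaches a complex of $h$-sheaves to each motive. In Section~\ref{sec:sab} we compute this complex for a degenerating semi-abelian scheme and for its extension by zero, and deduce the embedding of $\DA_1(S)$. Section~\ref{sec:heart} identifies the heart. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{sec:app}. Appendix~\ref{app} contains the lemmas on semi-abelian schemes; it does not use motives.

\section*{Background, conventions and notations}

\subsection*{Schemes and group schemes}
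Schemes are noetherian and finite-dimensional, except for spectra of valuation rings. We write $\Sch/S$ for the separated $S$-schemes of finite type. A \emph{variety} is an integral separated scheme of finite type over $\BZ$, and alterations of varieties are varieties. A \emph{stratification} of $S$ is a chain of closed subsets $S=S^0\supset\dots\supset S^m=\emptyset$. Its strata are the reduced schemes $S_a=S^a\setminus S^{a+1}$.

A \emph{lattice} is a group scheme which is \'etale locally isomorphic to some $\BZ^r$. A \emph{semi-abelian scheme} is a smooth separated commutative group scheme of finite type whose fibres are semi-abelian varieties; the toric rank may vary. A complex $[L\to G]$ has $L$ in degree $0$ and $G$ in cohomological degree $1$. It is a \emph{Deligne $1$-motive} if $L$ is a lattice and $G$ is an extension of an abelian scheme by a torus. As in \cite{PL1}, $\CM_1(S)$ is obtained from these by tensoring morphisms with $\BQ$ and splitting idempotents.

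We use the following results.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Over a normal integral scheme, a homomorphism between the generic fibres of two semi-abelian schemes extends uniquely \cite[I.2.7]{FC}.
\item\label{G2} An abelian variety over the function field of a variety $X$ extends to a semi-abelian scheme over some alteration of $X$ (Gabber's lemma \cite{Del}).
\item\label{G3} Every variety has a regular alteration. Given a smooth projective geometrically connected curve of genus $\geq2$ over the function field, one can choose the alteration so that the curve extends to a projective semistable curve with regular total space (\cite[\S5]{dJ}; see also \cite[\S4]{PL2}).
\item\label{G4} For a projective semistable curve $C\to X$, the functor $\Pic_{C/X}$ is a smooth algebraic space, and its open subgroup $\Pic^0_{C/X}$ is a semi-abelian scheme \cite[8.3/1, 8.4/2, 9.4/1]{BLR}. The quotient is an \'etale group space.
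\item\label{G5} For an abelian sheaf $A$ on a site, $A\otimes\BQ$ has a functorial left resolution by finite sums of free sheaves $\BQ(A^r)$. Its terms and differentials are given by universal formulas \cite[Theorem D.1]{AHPL}, \cite[\S2.1]{PL1}.
\end{enumerate}

\subsection*{Triangulated categories of motives}
We use the stable $\infty$-categorical enhancements of all triangulated categories. We also use the six operations on $\DA(-)$, with localisation, proper base change, absolute purity, continuity and the conservativity of the family of pullbacks to geometric points, as recalled in \cite{PL1}.

Every $S$ is a cofiltered limit of schemes of finite type over $\BZ$, with affine transition maps \cite[C.9]{TT}. Stratifications, lattices, semi-abelian schemes, compact $1$-motives \cite[Proposition 1.23]{PL1} and morphisms between them descend to a finite stage. We call this \emph{approximation}.

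Let $D(\Sm/S)$ be the derived category of \'etale sheaves of $\BQ$-vector spaces on smooth $S$-schemes, with its functor $\Si$ to $\DA(S)$. For a smooth commutative group algebraic space $H$ we abbreviate $\Si(H\otimes\BQ)$ to $\Si H$. By \ref{G5}, the derived pullback of $H\otimes\BQ$ to $D(\Sm/T)$ is $H_T\otimes\BQ$ for every $T\to S$. This is \cite[Proposition 2.6]{PL1} for schemes; for algebraic spaces one also resolves each $\BQ(H^r)$ by means of an \'etale atlas. Let $\DA_0(S)$ be the localising subcategory generated by the motives of \'etale $S$-schemes.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The categories $\DA_{1,c}$ and $\DA_0$ are stable under pullbacks and under $u_!$ for immersions $u$. If $H$ is a lattice or a semi-abelian scheme, then $\Si H\in\DA_{1,c}(S)$. The category $\DA_0(S)$ is generated by the $p_*\BQ$ with $p$ finite. For $S$ excellent, $\DA_{1,c}(S)$ is generated as a thick subcategory by the $e_\sharp\Si H$, where $e:W\to S$ is \'etale and $H$ is $\BZ$, $\Gm$ or a Jacobian over $W$ \cite[Propositions 1.18, 2.15, 1.28, 4.9]{PL1}.
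\item\label{M2} We have $\Si\Gm\simeq\BQ(1)[1]$, $\Hom(\BQ_X,\BQ_X)=\BQ^{\pi_0(X)}$, and $\RHom(\BQ_X,\BQ_X(-c))=0$ for $c>0$. If $X$ is regular and $H$ is $\BZ$ or $\Gm$, then $\Si$ induces an isomorphism
\[
R\Gamma_{\et}(X,H\otimes\BQ)\xrightarrow{\sim}\RHom(\BQ_X,\Si H).
\]
This complex lies in degree $0$ for $\BZ$, and in degrees $0$ and $1$ for $\Gm$ \cite[Proposition 2.10, Appendix B]{PL1}.
\item\label{M3} For a field $k$, the functor $\Si$ induces a $t$-exact equivalence $D^b(\CM_1(k))\simeq\DA_{1,c}(k)$ \cite{Org}, \cite[\S3]{PL2}.
\item\label{M4} By definition, $t_{\MM,1}(S)$ is generated by the $e_\sharp\Si\BM$ with $e:W\to S$ \'etale and $\BM\in\CM_1(W)$. Pullbacks are right $t$-exact. Over schemes of finite type over $\BZ$, the generators lie in the heart, Theorem~\ref{known}(ii) applies, and the $t$-structures on $\DA_{1,c}$ are bounded and preserved by pullbacks \cite[\S4]{PL1}, \cite[Theorem 4.1]{PL2}.
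\item\label{M5} Let $D_h(S)$ be the derived category of $h$-sheaves of $\BQ$-vector spaces on $\Sch/S$. Let $\uDM(S)$ be obtained from it by $\BA^1$-localisation and Tate stabilisation. The canonical monoidal functor $\rho:\DA(S)\to\uDM(S)$, which commutes with sums and pullbacks, is fully faithful \cite[Theorem 5.2.2, Corollary 5.5.7]{CD}.
\end{enumerate}

\section{Motives and $h$-sheaves}\label{sec:h}

\subsection{Valuation points}
A \emph{valuation point} of $S$ is a morphism $\Spec V\to S$, where $V$ is a valuation ring with algebraically closed fraction field $K$. We allow $V=K$. The localisations of $V$ at primes and its quotients by primes are again valuation points. The ring $V$ is strictly henselian. Hence, for a prime $\fp$ and a smooth $V$-scheme $Y$,
\begin{equation}\label{hensel}
Y(V)\to Y(V/\fp)\ \text{ is surjective, and bijective if $Y$ is \'etale.}
\end{equation}

A \emph{neighbourhood} of $V$ is an affine scheme $X\in\Sch/S$ with an $S$-morphism $\Spec V\to X$. Neighbourhoods form a cofiltered system with limit $\Spec V$, and any cofiltered system of affine objects of $\Sch/S$ with this limit is cofinal in it. The \emph{stalk} of a presheaf $F$ is $F(V)=\colim_XF(X)$. It is functorial in $V$ and unchanged by $h$-sheafification. The stalk functors form a conservative family of points of the $h$-topos \cite[\S2]{GK}. For $F\in D_h(S)$ we have $F(V)=\colim_XR\Gamma(X,F)$.

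By the valuative criterion, a dominant morphism from $\Spec V$ to a variety lifts to every alteration. So if $S$ is of finite type over $\BZ$, we can refine a neighbourhood by taking the closure of the image of $\Spec V$, then any alteration, then an affine open. In particular, regular varieties dominated by $V$ are cofinal among neighbourhoods.

Let $i:Z\to S$ be a closed immersion with open complement $j:U\to S$. A valuation point either lies in $U$, or lies in $Z$, or \emph{crosses}, meaning that its generic point maps to $U$ and its closed point to $Z$. In the last two cases, let $\fp_Z$ be the smallest prime of $V$ mapping to $Z$.

\begin{lemma}\label{lem:stalks}
\begin{enumerate}
\item For $F\in D_h(Z)$, the stalk $(i_*F)(V)$ is $0$ if $V$ lies in $U$, and is $F(V/\fp_Z)$ otherwise. In particular $i_*$ is exact. The second formula also holds for sheaves of sets.
\item For a sheaf $F$ on $U$, the stalk of the sheaf $j_*F$ is $0$ if $V$ lies in $Z$. Otherwise it is $F(V_U)$, where $\Spec V_U=\Spec V\times_SU$.
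\end{enumerate}
\end{lemma}
\begin{proof}
As $X$ runs through the neighbourhoods of $V$, the affine schemes $(X\times_SZ)_{\red}$ are eventually empty if $V$ lies in $U$, and have limit $\Spec V/\fp_Z$ otherwise. This gives (i). The ideal of $Z$ becomes principal on $V$, hence on all small enough $X$. For these $X$ the schemes $X\times_SU$ are affine, and (ii) follows in the same way.
\end{proof}

\subsection{The complex attached to a motive}
Let $\Phi:D_h(S)\to\uDM(S)$ be the canonical functor and $\Omega$ its right adjoint. We put
\[
\Psi=\Omega\circ\rho:\DA(S)\longrightarrow D_h(S).
\]
Restriction to an object $X$ of $\Sch/S$ commutes with $\Phi$, and so does its left adjoint. Therefore restriction also commutes with $\Omega$ and $\Psi$. By \ref{M5},
\begin{equation}\label{sections}
R\Gamma(X,\Psi N)=\RHom_{\DA(X)}(\BQ_X,N_X).
\end{equation}

\begin{lemma}\label{lem:Psi}
The functor $\Psi$ commutes with small sums and with $i_*$ for closed immersions $i$. For any $f:S\to S_0$ and $N\in\DA(S_0)$, the complexes $\Psi f^*N$ and $\Psi N$ have the same stalk at each valuation point of $S$.
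\end{lemma}
\begin{proof}
Use \eqref{sections}. The first assertion holds on stalks because $\BQ_X$ is compact. The second is proper base change. The third is continuity, since a neighbourhood over $S$ is a limit of neighbourhoods over $S_0$.
\end{proof}

The last assertion allows us to use approximation when computing stalks. Neither $D_h(S)$ nor $\DA(S)$ changes when $S$ is replaced by $S_{\red}$.

For a smooth commutative group space $H$, let $\ul H$ be the $h$-sheaf associated with $X\mapsto H(X)\otimes\BQ$. Its stalks are $\ul H(V)=H(V)\otimes\BQ$. By \ref{G5} we have $\rho\Si H\simeq\Phi\ul H$, so the unit of adjunction is a morphism
\[
\varepsilon_H:\ul H\longrightarrow\Psi\Si H.
\]

\section{Semi-abelian schemes and motives}\label{sec:sab}

\subsection{\'Etale groups and the multiplicative group}
For $X\in\Sch/S$, let $\Delta_H(X)$ be the cone of the map
\[
R\Gamma_{\et}(X,H\otimes\BQ)\to\RHom(\BQ_X,\Si H_X)
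\]
induced by $\Si$. It is contravariant in $X$ and takes short exact sequences of \'etale sheaves to triangles. Since \'etale covers of $\Spec V$ split, the stalk at $V$ of the cone of $\varepsilon_H$ is
\[
\Delta_H(V):=\colim_X\Delta_H(X).
\]

\begin{lemma}\label{lem:easy}
The morphism $\varepsilon_H$ is invertible if $H=\Gm$ or if $H$ is \'etale over $S$.
\end{lemma}
\begin{proof}
For $H=\BZ$ or $\Gm$ we may take $S=\Spec\BZ$. Regular neighbourhoods are then cofinal, and \ref{M2} applies.

An \'etale group space is an abelian sheaf on the small \'etale site. The unit of adjunction is defined on all of $D(S_{\et},\BQ)$, and its source and target commute with sums. So it suffices to treat the sheaves $\BQ(W)$ with $W$ affine and \'etale over $S$. We may assume $S$ of finite type over $\BZ$. Every valuation point has a regular integral neighbourhood $X$ such that the generic fibre of $W_X$ is split. By Zariski's main theorem, $W_X$ is a disjoint union of open subschemes of $X$. We are reduced to $W=U$ open in $S$. By localisation and Lemma~\ref{lem:Psi}, $\Psi\Si\BQ(U)$ is then the fibre of $\BQ\to i_*\BQ$. This is $\BQ(U)$ by Lemma~\ref{lem:stalks}.
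\end{proof}

\subsection{Picard complexes of semistable curves}
For $f:Y\to X$ proper, put $P(Y/X)=Rf_*(\Gm\otimes\BQ)\in D(\Sm/X)$. The counit $f^*P(Y/X)\to\Gm\otimes\BQ$ gives by adjunction a morphism
\[
\theta_{Y/X}:\Si P(Y/X)\longrightarrow f_*\Si\Gm .
\]
It is natural in $Y$ and compatible with the base change maps on both sides. It is invertible when $X$ is an algebraically closed field and $Y$ is a smooth projective curve. Indeed, up to a twist and a shift it is then the isomorphism of \cite[Corollary 3.20]{PL1}.

\begin{prop}\label{prop:pic}
Let $f:C\to X$ be a projective semistable curve, with $X$ and $C$ regular varieties. Then $\theta_{C/X}$ is invertible, and there is a triangle
\[
\Si\Gm\to f_*\Si\Gm\to\Si\Pic_{C/X}[-1]\xrightarrow{+}.
\]
Moreover $\Delta_{\Pic_{C/X}}(X)=0$.
\end{prop}
\begin{proof}
For $Y$ smooth over $X$, the scheme $C\times_XY$ is regular. By \ref{M2}, the only cohomology sheaves of $P(C/X)$ are therefore $\Gm\otimes\BQ$ and $\Pic_{C/X}\otimes\BQ$, in degrees $0$ and $1$.

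Let $x$ be a geometric point of $X$. Let $\nu:C'\to C_x$ be the normalisation, $D\subset C_x$ the set of nodes, and $D'=\nu^{-1}(D)$. On the product of $C_x$ with any smooth $x$-scheme we have the exact sequence of \'etale sheaves
\[
0\to\CO^\times_{C_x}\to\CO^\times_{C'}\oplus\CO^\times_D\to\CO^\times_{D'}\to0,
\]
in which finite pushforwards are omitted. So $P(-/x)$ takes the square formed by $D'$, $C'$, $D$ and $C_x$ to a cartesian square. The target of $\theta$ does the same, by localisation and proper base change. Since $\theta$ is invertible for $C'$ and for the finite sets $D$ and $D'$, it is invertible for $C_x$.

The same square shows that $P(C_x/x)$ lies in degrees $0$ and $1$. Its cohomology sheaves are $\Gm\otimes\BQ$ and $\Pic_{C_x/x}\otimes\BQ$. By \ref{G4} and \ref{G5}, these are the derived pullbacks of the cohomology sheaves of $P(C/X)$. Hence $x^*P(C/X)\to P(C_x/x)$ is invertible. With proper base change, this identifies $x^*\theta_{C/X}$ with $\theta_{C_x/x}$. Thus $\theta_{C/X}$ is invertible, and truncating $P(C/X)$ gives the triangle.

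Finally, the composite
\[
R\Gamma_{\et}(X,P(C/X))\to\RHom(\BQ_X,\Si P(C/X))\xrightarrow{\ \theta\ }\RHom(\BQ_C,\Si\Gm)
\]
is the isomorphism of \ref{M2} for $C$. So the first arrow is invertible. As $\Delta_{\Gm}(X)=0$, the truncation triangle gives $\Delta_{\Pic_{C/X}}(X)=0$.
\end{proof}

\begin{defi}\label{def:good}
A semi-abelian scheme $G$ over a regular variety $X$ is \emph{good} if there exist a projective semistable curve $C\to X$ with $C$ regular, an extension $E$ of $J=\Pic^0_{C/X}$ by a split torus, and homomorphisms $G\to E\to G$ whose composite is a non-zero integer.
\end{defi}

Goodness passes to non-empty open subschemes of $X$. By Lemma~\ref{lem:models} and \ref{G1}, every semi-abelian scheme over a variety becomes good over some alteration.

\begin{prop}\label{prop:eps}
For every semi-abelian scheme $G$ over $S$, the morphism $\varepsilon_G:\ul G\to\Psi\Si G$ is invertible.
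\end{prop}
\begin{proof}
We may assume $S$ of finite type over $\BZ$. Fix a valuation point $V$. The neighbourhoods $X$ over which $G$ is good are cofinal. It is therefore enough to show that, for such an $X$, the map $\Delta_G(X)\to\Delta_G(V)$ is zero on cohomology.

Take $C$, $J$ and $E$ over $X$ as in Definition~\ref{def:good}. Since $G\otimes\BQ$ is a direct factor of $E\otimes\BQ$, we may replace $G$ by $E$. The kernel of $E\to J$ is a split torus, and the cokernel of $J\to\Pic_{C/X}$ is \'etale. By Lemma~\ref{lem:easy}, both maps
\[
\Delta_E(V)\to\Delta_J(V)\to\Delta_{\Pic_{C/X}}(V)
\]
are invertible. The map $\Delta_E(X)\to\Delta_{\Pic_{C/X}}(V)$ factors through $\Delta_{\Pic_{C/X}}(X)$, which vanishes by Proposition~\ref{prop:pic}.
\end{proof}

\subsection{Extension by zero}
Let $V$ be a valuation point with fraction field $K$, and let $H$ be a semi-abelian variety or a lattice over $K$. It extends uniquely to a semi-abelian scheme (Lemma~\ref{lem:Vmodel}) or a constant lattice $\CH$ over $V$. For a prime $\fp\subset V$ we put
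\[
H(V,\fp)=\Ker\big(\CH(V)\to\CH(V/\fp)\big)\otimes\BQ\ \subset\ H(K)\otimes\BQ.
\]
This is zero for a lattice, and is $(1+\fp)\otimes\BQ$ for $\Gm$.

\begin{prop}\label{prop:shriek}
Let $j:U\to S$ be an open immersion with complement $Z$, and let $H$ be a semi-abelian scheme or a lattice over $U$. Then $\Psi(j_!\Si H)$ is a sheaf, and its natural map to $j_*\ul H$ is injective. Its stalk at $V$ is $H(V)\otimes\BQ$ if $V$ lies in $U$, is $0$ if $V$ lies in $Z$, and is $H_K(V,\fp_Z)$ if $V$ crosses.
\end{prop}
\begin{proof}
The restriction to $Z$ is $0$. The restriction to $U$ is $\ul H$, by Lemma~\ref{lem:easy} and Proposition~\ref{prop:eps}. This gives the natural map and the first two cases.

Suppose that $V$ crosses. To compute the stalk we may assume $S$ of finite type over $\BZ$, and then replace $S$ by a neighbourhood. By Lemma~\ref{lem:models} we can arrange that $S$ is a regular variety and that the generic fibre of $H$ extends to a semi-abelian scheme, or a constant lattice, $\CH$ over $S$. Since $U$ is normal, $\CH_U=H$. Localisation and Lemma~\ref{lem:Psi} identify $\Psi(j_!\Si H)$ with the fibre of $\ul\CH\to i_*i^*\ul\CH$. On stalks at $V$ this map is
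\[
\CH(V)\otimes\BQ\to\CH(V/\fp_Z)\otimes\BQ.
\]
It is surjective by \eqref{hensel}, with kernel $H_K(V,\fp_Z)$. That kernel injects into $(j_*\ul H)(V)=H(V_U)\otimes\BQ$.
\end{proof}

\subsection{The embedding theorem}
We keep the notation $Z\subset S\supset U$, and write $\BQ_Z$ for the $h$-sheaf $\BQ/\BQ(U)$. Its stalk is $0$ if $V$ lies in $U$ and $\BQ$ otherwise. Let $Y$ be a smooth $S$-scheme with a section $e$. In the $h$-sheaf of sets associated with $Y$, let $Y^+$ be the subsheaf of sections which agree with $e$ over $Z$. If $V$ does not lie in $U$, Lemma~\ref{lem:stalks} gives
\[
Y^+(V)=\{y\in Y(V)\mid y=e\text{ in }Y(V/\fp_Z)\}.
\]

\begin{lemma}\label{lem:MV}
The functor $\Phi$ inverts the augmentation $\BQ(Y^+)\otimes\BQ_Z\to\BQ_Z$. If $H$ is a smooth commutative group scheme, pointed by its identity, then $\Phi(H^+\otimes\BQ_Z)=0$.
\end{lemma}
\begin{proof}
Let $Y'\to Y$ be an \'etale morphism respecting the sections. By \eqref{hensel}, $Y'^+(V)\to Y^+(V)$ is bijective whenever $V$ does not lie in $U$. Hence
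\[
\BQ(Y'^+)\otimes\BQ_Z\simeq\BQ(Y^+)\otimes\BQ_Z.
\]
The first assertion is Zariski local on $S$. So we may assume that an open neighbourhood of $e$ in $Y$ has an \'etale map to $\BA^d_S$ taking $e$ to $0$. This reduces us to $(Y,e)=(\BA^d_S,0)$. Scalar multiplication $\BA^1\times Y^+\to Y^+$ is then an $\BA^1$-homotopy between the constant map and the identity. This proves the first assertion.

For the second, apply \ref{G5} to the homomorphism $H^+\to0$ and tensor with $\BQ_Z$. Since $(H^+)^r=(H^r)^+$, the functor $\Phi$ inverts the resulting map of resolutions term by term. It commutes with colimits, so it inverts the total map.
\end{proof}

\begin{theo}\label{thm:embedding}
For $N\in\DA_1(S)$, the counit $\Phi\Psi N\to\rho N$ is invertible. Consequently $\Psi:\DA_1(S)\to D_h(S)$ is fully faithful.
\end{theo}
\begin{proof}
The second assertion follows from the first, because $\Hom(\Psi N,\Psi N')=\Hom(\Phi\Psi N,\rho N')$ and $\rho$ is fully faithful.

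Both $\Phi\Psi$ and $\rho$ commute with sums, so it suffices to treat generators. By approximation, \ref{M1} and Mayer--Vietoris, we may take for $N$ the pullback of a motive $e_\sharp\Si H_0$ over a scheme $S_0$ of finite type over $\BZ$. Here $e:W\to S_0$ is \'etale, $W$ is affine, and $H_0$ is $\BZ$ or a semi-abelian scheme over $W$.

By Lemma~\ref{lem:models}, $S_0$ has an $h$-cover by regular varieties $X$ with the following properties: the generic fibre of $W_X$ is split, and the fibre of $H_0$ at each of its points extends over $X$. As before, $W_X$ is a disjoint union of open subschemes of $X$. By \ref{G1}, the extensions agree with $H_0$ on these opens. Our assertion is $h$-local on $S$. We are thus reduced to $N=j_!j^*\Si H$, where $j:U\to S$ is open and $H$ is $\BZ$ or a semi-abelian scheme over $S$.

Now $\rho N=\Phi(\ul H\otimes\BQ(U))$. By Lemma~\ref{lem:easy}, Proposition~\ref{prop:eps} and \eqref{hensel},
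\[
\Psi N=\Ker(\ul H\to i_*i^*\ul H)=H^+\otimes\BQ.
\]
By naturality, the unit $\ul H\otimes\BQ(U)\to\Psi N$ is the inclusion of subsheaves of $\ul H$. Its source equals $H^+\otimes\BQ(U)$, so its cokernel is $H^+\otimes\BQ_Z$. By Lemma~\ref{lem:MV}, $\Phi$ inverts this unit. The triangle identity shows that the counit is invertible.
\end{proof}

\section{The heart of the motivic $t$-structure}\label{sec:heart}

\subsection{Compact objects of the heart}
The next lemma is a formal consequence of the results of \cite{PL1,PL2}.

\begin{lemma}\label{lem:t}
For any $S$, the $t$-structure $t_{\MM,1}(S)$ restricts to a bounded $t$-structure on $\DA_{1,c}(S)$. The heart $\MM_{1,c}(S)$ consists of the motives which, on each stratum of some stratification, are of the form $\Si[L\to G]$ for a Deligne $1$-motive $[L\to G]$. Moreover $\MM_1(S)=\Ind\MM_{1,c}(S)$.
\end{lemma}
\begin{proof}
Write $S=\lim S_\lambda$ with $S_\lambda$ of finite type over $\BZ$. By \ref{M4}, the category $\DA_{1,c}(S)=\colim\DA_{1,c}(S_\lambda)$ has a bounded $t$-structure whose heart $\mathcal A$ is the colimit of the hearts. By Theorem~\ref{known}(ii) and approximation, $\mathcal A$ is the class described in the statement. (Idempotents of Deligne $1$-motives split up to isogeny over a field, hence over the strata of a finer stratification.)

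This $t$-structure extends to the $t$-structure on $\DA_1(S)=\Ind\DA_{1,c}(S)$ generated by $\mathcal A$ \cite[Proposition 2.13]{AGH}. Its truncations commute with filtered colimits, so its heart is $\Ind\mathcal A$. Each generator of $t_{\MM,1}(S)$ comes from some $S_\lambda$, and therefore lies in $\mathcal A$. Conversely, objects of $\mathcal A$ are connective for $t_{\MM,1}(S)$, because pullbacks are right $t$-exact. So the two $t$-structures coincide.
\end{proof}

It follows that all pullbacks are exact on $\MM_{1,c}(-)$. A morphism in $\MM_{1,c}(S)$ which vanishes at every geometric point is zero, since its image has zero fibres.

Let $\Sab(S)$ (resp.\ $\Lat(S)$) be the category of motives which, on each stratum of some stratification, are of the form $\Si H$ with $H$ a semi-abelian scheme (resp.\ a lattice). Both are stable under pullbacks and under $u_!$ for immersions $u$. By Lemma~\ref{lem:t}, $\Sab(S)[-1]$ and $\Lat(S)$ consist of the objects of $\MM_{1,c}(S)$ whose fibres are all of the form $[0\to G]$, resp.\ $[L\to0]$. By \ref{M3} they are Serre subcategories. By \ref{M1}, $\Lat(S)\subset\DA_0(S)$.

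\begin{lemma}\label{lem:orth}
If $N\in\Sab(S)$ and $P\in\DA_0(S)$, then $\RHom(N,P)=0$.
\end{lemma}
\begin{proof}
First let $G$ be a semi-abelian scheme over a regular connected scheme $W$. We claim that
\begin{equation}\label{vanish}
\RHom(\Si G,\BQ_W(-c))=0\qquad\text{for all }c\geq0.
\end{equation}
Each $G^r$ is regular and connected. By \ref{M2}, the projection $G^r\to W$ induces an isomorphism on motivic cohomology of weight $-c$. Applying \ref{G5} to $G\to0$ gives \eqref{vanish}. (For $c=0$, compare the proof of \cite[Proposition 4.17]{PL1}.)

Since $N$ is compact, we may take $P=p_*\BQ$ with $p$ finite. By adjunction we may then take $P=\BQ$, and by approximation $S$ of finite type over $\BZ$. The complexes $\RHom(N_X,\BQ_X)$ are the sections of an object of $D_h(S)$, namely the image under $\Omega$ of the internal Hom from $\rho N$ to the unit. Its stalks can be computed with regular neighbourhoods, so we may assume that $S$ is a regular variety.

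Now $N$ is an iterated extension of motives $u_!\Si G$, where $u:W\to S$ is an immersion and $W$ is regular and connected, say of codimension $c$. Absolute purity gives $u^!\BQ=\BQ(-c)[-2c]$, and we conclude by \eqref{vanish}.
\end{proof}

\subsection{Constructible semi-abelian sheaves}

\begin{defi}\label{def:cons}
An $h$-sheaf $F$ of $\BQ$-vector spaces on $\Sch/S$ is a \emph{constructible semi-abelian sheaf} (resp.\ a \emph{constructible lattice}) if there are a stratification $(S_a)$, semi-abelian schemes (resp.\ lattices) $H_a$ over $S_a$, and isomorphisms $F|_{S_a}\simeq\ul{H_a}$ such that the following holds.
\begin{itemize}
\item[(H)] Let $V$ be a valuation point, with fraction field $K$, whose generic point maps to $S_a$ and whose closed point does not. Let $\fp$ be the smallest prime of $V$ not mapping to $S_a$. Then $F(V)\to F(V/\fp)$ is surjective, and $F(V)\to F(K)=H_a(K)\otimes\BQ$ maps its kernel isomorphically onto $H_{a,K}(V,\fp)$.
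\end{itemize}
The category $\CM_1^{\cons}(S)$ consists of the complexes $[L\to G]$ with $L$ a constructible lattice and $G$ a constructible semi-abelian sheaf, together with the morphisms of complexes.
\end{defi}

\begin{prop}\label{prop:sheaves}
The functor $\Psi$ induces an equivalence from $\Sab(S)$ (resp.\ $\Lat(S)$) to the category of constructible semi-abelian sheaves (resp.\ constructible lattices).
\end{prop}
\begin{proof}
Full faithfulness is Theorem~\ref{thm:embedding}. We identify the essential image by induction on the number of strata, treating both cases at once. We may assume $S$ reduced. Let $U=S_0$ be the open stratum and $Z=S^1$ its complement.

Let $N$ be a motive with $N|_{S_a}\simeq\Si H_a$ for all $a$. Localisation gives a triangle
\[
\Psi(j_!\Si H_0)\to\Psi N\to i_*\Psi(i^*N)\xrightarrow{+}.
\]
The first term is a sheaf by Proposition~\ref{prop:shriek}. The last is a sheaf by induction and Lemma~\ref{lem:stalks}. So this is a short exact sequence of sheaves. Its stalk at a crossing valuation point gives (H) for $a=0$. For $a>0$ the valuation points in (H) lie in $Z$, and the induction hypothesis applies.

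Conversely, let $F$ be as in Definition~\ref{def:cons}. By induction, $i^*F\simeq\Psi N'$ for a motive $N'$ of the required kind on $Z$. The map $F\to i_*i^*F$ is surjective on stalks. This is clear if $V$ lies in $U$ or in $Z$, and is part of (H) if $V$ crosses. Let $F'$ be its kernel. In these three cases $F'(V)$ is respectively $H_0(V)\otimes\BQ$, $0$ and $H_{0,K}(V,\fp_Z)$, and the identifications are compatible with the maps to $F(K)$.

Consider the map $F'\to j_*j^*F'=j_*\ul{H_0}$. If $V$ does not lie in $Z$, the stalk of the target is the subspace $H_0(V_U)\otimes\BQ$ of $H_0(K)\otimes\BQ$. So the map is injective. By Proposition~\ref{prop:shriek}, its image and the subsheaf $\Psi(j_!\Si H_0)$ have the same stalks, and hence coincide. Thus $F$ is an extension of $\Psi(i_*N')$ by $\Psi(j_!\Si H_0)$. By Theorem~\ref{thm:embedding}, the class of this extension comes from a morphism $i_*N'\to j_!\Si H_0[1]$. Its fibre $N$ satisfies $\Psi N\simeq F$, $j^*N\simeq\Si H_0$ and $i^*N\simeq N'$.
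\end{proof}

\subsection{Constructible Deligne $1$-motives and the heart}

\begin{theo}\label{thm:heart}
The natural functor $\CM_1^{\cons}(S)\to D_h(S)$ is fully faithful, with essential image $\Psi(\MM_{1,c}(S))$. The resulting equivalence $\CM_1^{\cons}(S)\simeq\MM_{1,c}(S)$ is $\rho^{-1}\Phi$. For a lattice $L$ and a semi-abelian scheme $G$, it takes the complex $[\ul L\to\ul G]$ induced by a homomorphism $L\to G$ to $\Si[L\to G]$.
\end{theo}
\begin{proof}
\emph{Full faithfulness.} Let $\BM=[L\to G]$ and $\BM'=[L'\to G']$ be in $\CM_1^{\cons}(S)$. There is a triangle
\[
G[-1]\to\BM\xrightarrow{\ \pi\ }L\to G
\]
whose last map is the differential up to sign, and similarly for $\BM'$. By Theorem~\ref{thm:embedding}, Proposition~\ref{prop:sheaves} and Lemma~\ref{lem:orth}, we have $\Hom(G,L'[n])=0$ for all $n$. So a morphism $\varphi:\BM\to\BM'$ in $D_h(S)$ extends uniquely to a morphism of triangles \cite[1.1.9]{BBD}. This produces a morphism of complexes $(\varphi_L,\varphi_G)$, and the construction is left inverse to the natural map.

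It remains to see that $\varphi_L=0$ and $\varphi_G=0$ imply $\varphi=0$. Since $\varphi_G=0$, we can write $\varphi=\chi\pi$ with $\chi:L\to\BM'$. By uniqueness, $\pi'\chi=\varphi_L=0$. Hence $\chi$ comes from $\Hom(L,G'[-1])$, which vanishes because $L$ and $G'$ are sheaves.

\emph{Essential image.} By Proposition~\ref{prop:sheaves} and Theorem~\ref{thm:embedding}, the differential of $\BM$ is the image under $\Psi$ of a morphism $P\to N$ with $P\in\Lat(S)$ and $N\in\Sab(S)$. Its fibre $M$ is an extension of $P$ by $N[-1]$. So $M$ lies in $\MM_{1,c}(S)$, and $\Psi M\simeq\BM$.

Conversely, let $M\in\MM_{1,c}(S)$. It suffices to find an exact sequence
\[
0\to N[-1]\to M\to P\to0,\qquad N\in\Sab(S),\ P\in\Lat(S),
\]
for then $\Psi M$ is the fibre of a morphism of sheaves $\Psi P\to\Psi N$. We assume $S$ reduced and use induction on the number of strata in Lemma~\ref{lem:t}. On the open stratum, $j^*M=\Si[L\to G]$. On the complement, $i^*M$ has such a sequence, with terms $N'[-1]$ and $P'$. By localisation, $M$ has a filtration whose graded pieces are, from bottom to top,
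\[
j_!\Si G[-1],\qquad j_!\Si L,\qquad i_*N'[-1],\qquad i_*P'.
\]
The extension formed by the two middle pieces splits by Lemma~\ref{lem:orth}, so we can exchange them. The two lower pieces then form a subobject in $\Sab(S)[-1]$, with quotient in $\Lat(S)$.

The last two assertions follow from $\Phi\Psi\simeq\rho$ on $\DA_1(S)$ and from the functorial isomorphism $\Phi\ul H\simeq\rho\Si H$.
\end{proof}

Together with Theorem~\ref{thm:embedding} and Lemma~\ref{lem:t}, this proves Theorem~\ref{A}.

\section{Morphisms and gluing data}\label{sec:app}

\subsection{An extension property}

\begin{prop}\label{prop:neron}
Let $X$ be a variety with generic point $\eta$, let $G$ be a semi-abelian scheme over $X$, and let $N\in\Sab(X)$. The restriction map
\[
\Hom(N,\Si G)\to\Hom(N_\eta,\Si G_\eta)
\]
is injective. It is bijective if $X$ is regular and $G$ is good.
\end{prop}
\begin{proof}
Pullback along an alteration is faithful on $\Sab(X)$, since vanishing of morphisms is detected at geometric points. So it is enough to prove the second assertion. By localisation and continuity, we only have to show that $\RHom(N,\Si G)=0$ when $N\in\Sab(X)$ vanishes on a dense open subset.

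Such an $N$ is an iterated extension of motives $u_!\Si G'$, where $u:W\to X$ is an immersion, $W$ is regular and connected of codimension $c\geq1$, and $G'$ is semi-abelian over $W$. By purity, $u^!\Si\Gm$ is a shift of $\BQ(1-c)$. So \eqref{vanish} gives $\RHom(N,\Si\Gm)=0$.

Take $f:C\to X$, $J$ and $E$ as in Definition~\ref{def:good}. The motive $f^*N$ vanishes on a dense open subset of the regular scheme $C$. The same argument therefore gives $\RHom(N,f_*\Si\Gm)=0$. By Proposition~\ref{prop:pic}, $\RHom(N,\Si\Pic_{C/X})=0$. The motive of the \'etale group $\Pic_{C/X}/J$ lies in $\DA_0(X)$, so Lemma~\ref{lem:orth} gives $\RHom(N,\Si J)=0$. The vanishing follows for $E$, and then for its direct factor $G$.
\end{proof}

\subsection{Deligne $1$-motives over singular schemes}

\begin{theo}\label{thm:ff}
\begin{enumerate}
\item Assume that $S\otimes\BQ$ is reduced. Let $\BM=[L\to G]$ and $\BM'=[L'\to G']$ be complexes of group schemes, with $L,L'$ lattices and $G,G'$ semi-abelian. Then
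\[
\Hom(\BM,\BM')\otimes\BQ\xrightarrow{\ \sim\ }\Hom_{\DA(S)}(\Si\BM,\Si\BM').
\]
\item If $S\otimes\BQ$ is not reduced, then $\Si:\CM_1(U)\to\MM_1(U)$ is not full for some affine open $U\subset S$.
\end{enumerate}
\end{theo}
\begin{proof}
(i) The group $\Hom(\BM,\BM')$ is the kernel of
\[
\Hom(L,L')\oplus\Hom(G,G')\to\Hom(L,G').
\]
By Lemma~\ref{lem:nil} we may assume $S$ reduced. By approximation we may assume it reduced and of finite type over $\BZ$. By Theorem~\ref{thm:heart}, the right-hand side of (i) is the analogous kernel for $h$-sheaves. So it suffices to prove that
\[
\Hom(H,H')\otimes\BQ\to\Hom(\ul H,\ul{H'})=\Hom(\Si H,\Si H')
\]
is bijective for the pairs $(L,L')$ and $(G,G')$, and injective for $(L,G')$. These statements are \'etale local, so we take $S$ affine and the lattices constant.

The case $(L,L')$ follows from \ref{M2}. For $(L,G')$, a section of $G'$ which vanishes in $\ul{G'}$ is torsion at the generic points of $S$. It is then torsion, because $S$ is reduced and $G'$ is separated. For $(G,G')$, injectivity follows from \ref{M3} at the generic points.

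Now let $\varphi:\Si G\to\Si G'$, and let $\nu:T\to S$ be the normalisation, which is finite. After multiplying $\varphi$ by a positive integer, \ref{M3} shows that its generic fibres are induced by homomorphisms. By \ref{G1} these extend to a homomorphism $\psi:G_T\to G'_T$. Proposition~\ref{prop:neron}, applied to each component of $T$, gives $\Si\psi=\nu^*\varphi$.

For a geometric point $t$ of $T$, the morphism $\Si\psi_t$ is thus the fibre of $\varphi$ at $\nu\circ t$. Groups of homomorphisms between semi-abelian varieties are torsion free. So by \ref{M3}, $\psi_t$ depends only on $\nu\circ t$. By Lemma~\ref{lem:descent}, $\psi$ descends to a homomorphism $\psi_0:G\to G'$. The morphisms $\Si\psi_0$ and $\varphi$ agree at all geometric points, so they are equal.

(ii) There are an affine open $U$ and an element $\epsilon\in\CO(U)$ with $\epsilon^2=0$ and $n\epsilon\neq0$ for all integers $n\neq0$. Let $\BM=[\BZ\to\Gm]$ be given by the unit $1+\epsilon$. This unit has infinite order, so $\Hom([\BZ\to0],\BM)=0$. It becomes $1$ on $U_{\red}$, so $\Si\BM\simeq\BQ\oplus\BQ(1)$ and $\Hom(\BQ,\Si\BM)\neq0$.
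\end{proof}

Full faithfulness is preserved by splitting idempotents, so this proves Theorem~\ref{B}.

\subsection{Local equations}

\begin{theo}\label{thm:equations}
Let $F$ be a constructible semi-abelian sheaf on $S$. There are an $h$-cover $X\to S$ and an exact sequence
\[
0\to F|_X\to\bigoplus_a i_{a*}\ul{G_a}\xrightarrow{\ d\ }\bigoplus_b i'_{b*}\ul{G'_b}.
\]
Here the sums are finite, $i_a:Z_a\to X$ and $i'_b:Z'_b\to X$ are closed immersions, and $G_a$, $G'_b$ are semi-abelian schemes over $Z_a$, $Z'_b$. The component $d_{ba}$ is induced by a homomorphism $G_a|_{Z'_b}\to G'_b$ if $Z'_b\subset Z_a$, and is zero otherwise.
\end{theo}
\begin{proof}
Write $F=\Psi N$ with $N\in\Sab(S)$. The functor $\Psi$ is exact on the abelian category $\Sab(S)$, because it is triangulated and takes values in sheaves. It is therefore enough to construct the corresponding sequence of motives. We may assume $S$ affine and of finite type over $\BZ$. It suffices to construct the sequence over a neighbourhood of each valuation point $V$. Indeed, these neighbourhoods then form an $h$-covering family, and finitely many of them already cover.

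We first construct the embedding. The image of $\Spec V$ in $S$ is a chain of specialisations, hence is finite. For $s$ in this image, let $\fp_s$ be the smallest prime of $V$ above $s$. The fibre $N_s$ is the motive of a semi-abelian variety. By Lemma~\ref{lem:models}, this variety has a good model $G_s$ over an alteration $Y_s$ of $\overline{\{s\}}$. Proposition~\ref{prop:neron} gives a morphism $N_{Y_s}\to\Si G_s$ which is invertible at the generic point.

Lift $\Spec V/\fp_s$ to $Y_s$. For a neighbourhood $X$ of $V$, let $i_s:Z_s\to X$ be the reduced closure of the image of $\fp_s$. The limit of these schemes $Z_s$ is $\Spec V/\fp_s$. So for $X$ small enough, the lift factors through an $S$-morphism $Z_s\to Y_s$, for every $s$. Pulling back and using adjunction, we obtain
\[
\varphi:N_X\to\bigoplus_s i_{s*}\Si(G_s|_{Z_s}).
\]
A point of $X$ in the image of $\Spec V$ lies above some $s$. It then belongs to $Z_s$ and maps to the generic point of $Y_s$, so the $s$-component of $\varphi$ is invertible there. The set of points at which $\Ker\varphi$ has a non-zero fibre is thus disjoint from the image of $\Spec V$. This set is constructible, so its preimage in a smaller neighbourhood is empty \cite[8.3.3]{EGA}. Since pullbacks are exact, $\varphi$ becomes a monomorphism over that neighbourhood.

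Apply the same construction to the cokernel of $\varphi$. This gives an exact sequence of the required shape. Replace each $Z'_b$ by the family of its reduced irreducible components; on fibres one sees that this does not change $\Ker d$. Now $Z'_b$ is a variety, and $d_{ba}$ corresponds by adjunction to a morphism
\[
(i_{a*}\Si G_a)|_{Z'_b}\to\Si G'_b.
\]
If $Z'_b\not\subset Z_a$, it vanishes generically, hence vanishes by Proposition~\ref{prop:neron}. Otherwise, a non-zero multiple of it is a homomorphism by Theorem~\ref{thm:ff}. Multiplying $d$ by a suitable positive integer finishes the proof.
\end{proof}

\appendix
\section{Semi-abelian schemes}\label{app}

The arguments of this appendix are classical. We give them in the form used above.

\subsection{Models}

\begin{lemma}\label{lem:models}
Let $X$ be a variety and $G_\eta$ a semi-abelian variety over its function field. Over some regular alteration of $X$, the pullback of $G_\eta$ extends to a good semi-abelian scheme.
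\end{lemma}
\begin{proof}
After a finite extension of the function field, $G_\eta$ is an extension of an abelian variety $A_\eta$ by a split torus $T$. After a further extension, there are a smooth projective geometrically connected curve of genus $\geq2$, with Jacobian $J_\eta$, and homomorphisms $\alpha:A_\eta\to J_\eta$ and $\beta:J_\eta\to A_\eta$ with $\beta\alpha=n\neq0$. Put $E_\eta=G_\eta\times_{A_\eta}J_\eta$, which is an extension of $J_\eta$ by $T$. Writing $\bar g$ for the image of $g$ in $A_\eta$, the map $g\mapsto(ng,\alpha\bar g)$ and the first projection give $G_\eta\to E_\eta\to G_\eta$ with composite $n$.

By \ref{G2} and \ref{G3}, we may assume that $X$ is regular, that $A_\eta$ extends to a semi-abelian scheme $A$, and that the curve extends to a regular projective semistable curve $C$. Put $J=\Pic^0_{C/X}$.

We claim that, for any semi-abelian scheme $B$ over $X$, an extension of $B_\eta$ by $\Gm$ extends to an extension of $B$ by $\Gm$. As $B$ is regular, the underlying line bundle extends to a line bundle $\mathcal L$ on $B$. After a twist by a line bundle from $X$, its trivialisation along the zero section extends too. The group law is a trivialisation of $m^*\mathcal L\otimes p_1^*\mathcal L^{-1}\otimes p_2^*\mathcal L^{-1}$ on the generic fibre of $B\times_XB$. Its divisor is vertical. Since $B\times_XB\to X$ is smooth with geometrically connected fibres, this divisor is pulled back from $X$. Restriction to the zero section shows that it is zero. So the group law extends, and the group axioms hold by density.

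Applying the claim to $A$ and $J$, we obtain semi-abelian models $G$ and $E$. The maps $G_\eta\to E_\eta\to G_\eta$ extend by \ref{G1}.
\end{proof}

\begin{lemma}\label{lem:Vmodel}
Let $V$ be a valuation ring with algebraically closed fraction field $K$. A semi-abelian variety over $K$ extends to a semi-abelian scheme over $V$, uniquely up to unique isomorphism.
\end{lemma}
\begin{proof}
The ring $V$ is the filtered union of its normal finitely generated subrings $R$. The semi-abelian variety is defined over the fraction field of some $R$. It has a model over an alteration of $\Spec R$ by Lemma~\ref{lem:models}, and $\Spec V$ lifts to this alteration. Two models, together with an isomorphism of their generic fibres, descend to some $R$. Uniqueness then follows from \ref{G1}.
\end{proof}

\subsection{Descent of homomorphisms}
The next proof uses Grothendieck's factorisation of a finite epimorphism into effective epimorphisms \cite{Gro}.

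\begin{lemma}\label{lem:descent}
Let $A\subset B$ be a finite extension of noetherian rings, let $G,G'$ be semi-abelian schemes over $A$, and let $\psi:G_B\to G'_B$ be a homomorphism. Assume that $\psi_t=\psi_{t'}$ whenever $t,t':B\to k$ are maps to an algebraically closed field which agree on $A$. Then $\psi$ descends to $A$.
\end{lemma}
\begin{proof}
First, a homomorphism $G\to G'$ over any noetherian base is zero if its geometric fibres are zero. Indeed, locally some prime $\ell$ is invertible. The groups $G'[\ell^n]$ are then \'etale, so their zero sections are open, and the homomorphism vanishes on every $G[\ell^n]$. These flat subschemes are schematically dense in each fibre, hence in $G$ \cite[11.10.9]{EGA}.

Put $B_0=B$, and let $B_{n+1}$ be the equaliser of $B_n\rightrightarrows B_n\otimes_AB_n$. We claim that $B_n=A$ for large $n$. Otherwise the supports of the modules $B_n/A$ stabilise to a non-empty closed set. Localise at one of its generic points. The modules $B_n/A$ then have finite length for large $n$, so $B_{n+1}=B_n$ for some $n$. Thus $A\to B_n$ is a finite epimorphism of rings, hence is surjective. This is a contradiction.

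Suppose that $\psi$ has been descended to $B_n$. The hypothesis on geometric points still holds, since they lift from $B_n$ to $B$. By the first paragraph, the two pullbacks of $\psi$ to $B_n\otimes_AB_n=B_n\otimes_{B_{n+1}}B_n$ agree. The equaliser sequence defining $B_{n+1}$ remains exact after the flat base change to $G_{B_{n+1}}$. Moreover $G_{B_n}\to G_{B_{n+1}}$ is finite and surjective, hence a topological quotient map. So $\psi$ descends uniquely to a morphism over $B_{n+1}$. It is a homomorphism, because this can be checked over $B_n$. We conclude by induction.
\end{proof}

The last lemma is a form of Drinfeld's rigidity lemma \cite[\S1.1]{Kat}.

\begin{lemma}\label{lem:nil}
Assume that $S\otimes\BQ$ is reduced. For smooth commutative $S$-group schemes $H$ and $H'$, restriction to $S_{\red}$ induces an isomorphism on $\Hom(H,H')\otimes\BQ$.
\end{lemma}
\begin{proof}
The nilradical $\mathcal N$ satisfies $\mathcal N^r=0$ and $m\mathcal N=0$ for some $r,m\geq1$. Let $\iota:S_{\red}\to S$ be the inclusion. The map $H'\to\iota_*H'_{S_{\red}}$ of \'etale sheaves on $\Sm/S$ is surjective by smoothness. Its kernel $R$ has a filtration with graded pieces $\mathrm{Lie}(H')\otimes\mathcal N^a/\mathcal N^{a+1}$ for $1\leq a<r$. So $m^r$ kills $R$, and hence kills $\Hom(H,R)$ and $\Ext^1(H,R)$. Since $\Hom(H,\iota_*H'_{S_{\red}})=\Hom(H_{S_{\red}},H'_{S_{\red}})$, the lemma follows.
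\end{proof}

\end{document}
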